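\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[The minimum spectral gap at girth five]
{The exact minimizer of the adjacency spectral gap among graphs of girth at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a connected graph $G$, let $g(G)=\lambda_1(G)-\lambda_2(G)$ be its adjacency spectral gap. Cai, Chen and Zhang proved that for $n\ge200$ every tree of order $n$ with least gap is a balanced double comet. They left open the smaller orders, the optimal number of leaves, and uniqueness. For every $n\ge21$ we prove that the minimizing tree is unique and give an exact formula for its number of leaves. We prove moreover that this tree is the unique minimizer among all connected graphs of girth at least five, and that neither triangles nor quadrilaterals can be allowed. Finally, the least gap of a tree that is not a balanced double comet exceeds the minimum by the factor $(1+o(1))\sqrt{n/(2\log n)}$.
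\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected simple graph of order $n\ge2$, with adjacency eigenvalues $\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ and gap $g(G)=\lambda_1-\lambda_2$. Let $g_n$ be the least gap of a tree of order $n$. The \emph{balanced double comet} $C(k,\ell)$ consists of a path on $\ell$ vertices with $k$ further leaves at each of its two ends, which we call the hubs. Jovovi\'c, Koledin and Stani\'c~\cite{JKS} made the following conjecture and confirmed it by computer for $n\le20$.

\begin{conjecture}\label{conj}
For every $n$, some balanced double comet of order $n$ has gap $g_n$.
\end{conjecture}

Cai, Chen and Zhang~\cite{CCZ} proved that for $n\ge200$ every minimizing tree is a balanced double comet. They asked about lowering the threshold, about the optimal integer $k$, and about uniqueness. We answer these three questions, and we replace trees by the much larger class of connected graphs with no cycle of length three or four.

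Put
\[
 F_n(t)=(t-1)^2(t+1)\,t^{\,t-1-n/2},\qquad
 \tau_t=2t-2+\frac{\log\bigl((t+2)^2t^4/(t-1)^4\bigr)}{\log(1+1/t)} .
\]
We shall see that $\tau_2<\tau_3<\cdots$ and that none of these numbers is an integer. For $n\ge21$, let $t_n$ be the integer $t$ with $\tau_{t-1}<n<\tau_t$.

\begin{theorem}\label{thm:main}
Let $n\ge21$ and $t=t_n$. Among all connected graphs of order $n$ and girth at least five, trees included, the adjacency spectral gap is minimized by
\[
 C(t+1,\;n-2t-2)
\]
and by no other graph. With $L=n-2t-3$, the minimum satisfies $|g_n/F_n(t)-1|\le23L^2t^{-L}$.
\end{theorem}

For example, each hub has $5$ leaves for $21\le n\le27$, $6$ leaves for $28\le n\le34$, and $7$ leaves for $35\le n\le41$. Together with the computation in~\cite{JKS}, the theorem gives Conjecture~\ref{conj} for every $n$. We make no claim about uniqueness, or about graphs with cycles, when $n\le20$. The girth hypothesis is best possible: by Proposition~\ref{prop:sharp}, the conclusion fails for large $n$ if only triangles, or only quadrilaterals, are forbidden.

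For trees we also find the asymptotic cost of leaving the extremal family.

\begin{theorem}\label{thm:stability}
Let $g_n'$ be the least gap of a tree of order $n$ that is not a balanced double comet. As $n\to\infty$,
\[
 g_n'=(1+o(1))\,g_{n-1}=(1+o(1))\sqrt{\frac n{2\log n}}\;g_n .
\]
\end{theorem}

From~\cite{CCZ} we take two ideas: reduction to two vertices by a Schur complement, and a count that sets the squared spectral radius against the length of the connecting path. That paper works at a spectral center (see~\cite{KMPZ}), which is a notion specific to trees. We use instead the sign parts of a second eigenvector. Liu, Tait and Wang~\cite{LTW} used these parts to prove that double kites minimize the gap among all connected graphs of large order. Our use of Pad\'e approximants follows the method of Beukers~\cite{Beukers} and Bennett~\cite{Bennett} for fractional parts of powers of $1+1/t$.

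Here is the plan. Section~\ref{sec:two} gives a lower bound for the gap of any connected graph, which is asymptotically exact for double comets. Section~\ref{sec:comets} finds the best comet. Two consecutive comets can have very close gaps, and a Diophantine argument is needed to decide between them at every order. Section~\ref{sec:girth} sharpens the bound $\rho^2\le h-1$ for graphs of order $h$ and girth at least five. Section~\ref{sec:side} applies this to a truncation of each sign part. Moore graphs attain the bound just as stars do, and they need their own argument. Section~\ref{sec:proofs} completes the proofs. No graphs are enumerated. The numerical input consists of values of elementary functions, the less immediate of which are collected in Appendix~\ref{app}.

Logarithms are natural, $\rho$ denotes spectral radius, and a vertex set is identified with the subgraph it induces. We write
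\[
 Z(s)=s^{1/2}+s^{-1/2},\qquad \zeta=\zeta(t)=\frac{\log t}{t+4}<0.18 .
\]

\section{Sign parts and a two-vertex inequality}\label{sec:two}

Let $G$ be connected, with adjacency matrix $A$, and put $R=\lambda_1$, $\beta=\lambda_2$ and $g=R-\beta$. Fix a $\beta$-eigenvector $y=y_+-y_-$, where $y_\pm\ge0$ have disjoint nonempty supports $V_\pm$. Put $\varphi=y_+/\|y_+\|$ and $\psi=y_-/\|y_-\|$. The eigenvector equation gives, entrywise,
\begin{equation}\label{eq:sub}
 A\varphi\ge\beta\varphi,\qquad A\psi\ge\beta\psi .
\end{equation}
In particular $\rho(V_\pm)\ge\beta$.

\begin{lemma}\label{lem:two}
Let $a\in V_+$ and $b\in V_-$ be joined by a path with $D$ edges. If $0<q<1$ and $q+q^{-1}\ge R$, then
\[
 g\ge2(1-q^2)q^{D-1}\varphi(a)\psi(b).
\]
\end{lemma}

\begin{proof}
Put $f=\varphi-\psi$. Since $(A-\beta I)y_+=(A-\beta I)y_-$, we have, as in~\cite{LTW},
\[
 f\T(A-\beta I)f=\bigl(\|y_+\|^{-1}-\|y_-\|^{-1}\bigr)^2\,y_+\T Ay_-\ge0 .
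\]
Hence $f\T(RI-A)f\le2g$.

The Schur complement $S$ of $RI-A$ onto $\{a,b\}$ is positive semidefinite. Its off-diagonal entry is $-\sigma$, where $\sigma$ is the sum of $R^{1-\mathrm{length}}$ over all $a$--$b$ walks whose interior avoids $a$ and $b$. Keep only the walks in the given path, and increase $R$ to $q+q^{-1}$. The corner entry of the path resolvent then gives
\[
 \sigma\ge\frac{(1-q^2)q^{D-1}}{1-q^{2D}} .
\]
Finally, $S_{11}S_{22}\ge\sigma^2$ yields
\[
 f\T(RI-A)f\ge S_{11}\varphi(a)^2+S_{22}\psi(b)^2+2\sigma\varphi(a)\psi(b)
 \ge4\sigma\varphi(a)\psi(b).\qedhere
\]
\end{proof}

Call a walk \emph{ordered} if no vertex of $V_+$ occurs after a vertex of $V_-$.

\begin{lemma}\label{lem:ordered}
Any $u\in V_+$ and $v\in V_-$ are joined by an ordered walk, and a shortest one is an induced path.
\end{lemma}

\begin{proof}
The set $\{y\ge0\}$ is connected, by a theorem of Fiedler~\cite{Fiedler}. Indeed, each of its components $C$ has a neighbor in $V_-$, so $A_Cy_C\ge\beta y_C$ with strict inequality somewhere. Thus $\rho(C)>\beta$, and interlacing allows only one such component. Likewise $\{y\le0\}$ is connected. The two sets meet or are joined by an edge, which gives the walk. Every shortcut of an ordered walk is ordered, so a shortest one is an induced path.
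\end{proof}

\section{The best balanced double comet}\label{sec:comets}

Throughout this section $n\ge21$. For an integer $t$, put $T_{n,t}=C(t+1,n-2t-2)$. Its hubs are at distance $L=n-2t-3$, and
\begin{equation}\label{eq:FL}
 F_n(t)=(1-t^{-1})(1-t^{-2})\,t^{(1-L)/2}.
\end{equation}

\subsection{The main term}

For real $t\ge2$, the second derivative of $\log F_n(t)$ with respect to $\log t$ is
\begin{equation}\label{eq:convex}
 t(2+\log t)-\frac{2t}{(t-1)^2}+\frac t{(t+1)^2}\in\bigl(0,\;t(2+\log t)\bigr).
\end{equation}
Also
\begin{equation}\label{eq:ratio}
 \log\frac{F_n(t)}{F_n(t+1)}=\frac{n-\tau_t}2\log\Bigl(1+\frac1t\Bigr).
\end{equation}
By convexity, $\tau_t$ is strictly increasing. For integer $t$ it is not an integer, because $t+1$ is coprime to $t(t+2)$. So, on the integers $t\ge2$, the function $F_n$ strictly decreases up to $t_n$ and strictly increases afterwards. Put $\gamma_n=F_n(t_n)$. Since $\tau_3<21$, we have $t_n\ge4$. Since $\tau_t\sim2t\log t$, we have $t_n\sim n/(2\log n)$.

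\begin{lemma}[Real parameters]\label{lem:round}
Let $t\ge2$ be real.
\begin{enumerate}
\item[(a)] If $t\le11/4$, then $F_n(t)\ge1.19\gamma_n$. If $t\le3$, then $t^{t-11/4}F_n(t)\ge1.1\gamma_n$.
\item[(b)] We have $\log(F_n(t)/\gamma_n)\ge-\min\{0.95\zeta,\ 0.8\dist(t,\mathbb Z)\}$. For $t\ge7$ the left side is also at least $-0.073$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $t=3$ the derivative of $\log F_n$ with respect to $\log t$ is $23/4+3\log3-n/2<0$. Hence $F_n$ decreases on $[2,3]$, and (b) holds there. On this interval
\[
 F_n(t)/\gamma_n\ge F_n(t)/F_n(4)\ge F_{21}(t)/F_{21}(4),
\]
so (a) follows from Appendix~\ref{app}.

Now let $i=\lfloor t\rfloor\ge3$. Interpolating linearly in $\log t$ and using \eqref{eq:convex}, we get
\[
 \log\frac{\gamma_n}{F_n(t)}\le\frac{(i+1)(2+\log(i+1))}2\,\log\frac ti\,\log\frac{i+1}t .
\]
The product of the last two logarithms is at most $\dist(t,\mathbb Z)/i^2$, which gives the bound $0.8\dist(t,\mathbb Z)$. The product is also at most $\frac14\log^2(1+1/i)\le1/(4i(i+1))$, which gives the bound
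\[
 \frac{2+\log(i+1)}{8i}.
\]
For $i\ge7$ this is below $0.073$. For $i=3$ it is below $0.142<0.95\zeta(3)\le0.95\zeta$. For $i\ge4$ it is at most $3\log i/(8i)$, while $\zeta\ge4\log i/(9i)$.
\end{proof}

\begin{lemma}[The gap of a comet]\label{lem:comet}
If $t\ge3$ is an integer and $L=n-2t-3\ge4$, then $L^2t^{-L}\le1/100$ and
\[
 \bigl|g(T_{n,t})/F_n(t)-1\bigr|\le23L^2t^{-L}.
\]
\end{lemma}

\begin{proof}
Since $n\ge21$, we have $t\ge7$ if $L\le5$, $t\ge6$ if $L\le7$, and $L\ge12$ if $t=3$. These facts give $L^2t^{-L}\le1/100$ and $t(1-1/L)\ge11/4$.

For $s>1$, assign the value $s^{-i/2}\pm s^{-(L-i)/2}$ to the $i$th vertex of the hub-to-hub path, $0\le i\le L$. Give each leaf the value of its hub divided by $Z(s)$. The hub equation shows that this is a $Z(s)$-eigenvector exactly when
\[
 s=t\pm f(s),\qquad f(s)=(t-s^{-1})s^{-L/2}.
\]
On the complex disc $|s-t|\le t/L$ we have
\[
 |f(s)|\le\frac{16}9\Bigl(t+\frac4{11}\Bigr)t^{-L/2}\le2t^{1-L/2},\qquad
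 |Z'(s)|\le\frac{15}{11\sqrt{3t}}\le\frac{0.8}{\sqrt t}.
\]
Put $x=2Lt^{-L/2}\le1/5$. By Rouch\'e's theorem, for $|z|<1/x$ the equation $s=t+zf(s)$ has exactly one root $s(z)$ in the disc. This root is analytic in $z$ and real for real $z$. Thus $Z(s(1))>Z(t)>Z(s(-1))>2$, and $Z(s(\pm1))$ are eigenvalues. Deleting the hubs leaves a forest of radius less than $2$, so by interlacing they are $\lambda_1$ and $\lambda_2$.

Write $Z(s(z))-Z(t)=\sum_{m\ge1}c_mz^m$. Cauchy's estimate gives $|c_m|\le0.8\sqrt t\,x^m/L$, and $2c_1=2f(t)Z'(t)=F_n(t)$. The even terms cancel in the gap, so
\[
 |g(T_{n,t})-F_n(t)|\le\frac{1.6\sqrt t\,x^3}{L(1-x^2)}\le\frac{40}3L^2t^{-L}\,t^{(1-L)/2}.
\]
The prefactor in \eqref{eq:FL} is at least $16/27$, and the lemma follows.
\end{proof}

\subsection{Consecutive comets}

\begin{lemma}[Separation]\label{lem:separation}
If $t\ge3$ is an integer and $L=n-2t-3\ge12$, then $g(T_{n,t})-g(T_{n,t+1})$ is nonzero and has the sign of $n-\tau_t$.
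\end{lemma}

\begin{proof}
Suppose not, and let $\mu$ be the quantity in \eqref{eq:ratio}. Lemma~\ref{lem:comet} gives
\begin{equation}\label{eq:mu}
 |\mu|\le1.01\cdot23\bigl(L^2t^{-L}+(L-2)^2(t+1)^{2-L}\bigr)\le\min\{0.0086,\ 26L^2t^{2-L}\}.
\end{equation}
Hence $|n-\tau_t|\le0.0172(t+1)$. For $t\le8$ this contradicts the table in Appendix~\ref{app}, where $\dist(\tau_t,\mathbb Z)>0.17$. For $9\le t\le19$ the table gives $L\ge43$, so $|\mu|<10^{-30}$. It also gives $|n-\tau_t|>0.009$, so $|\mu|>10^{-4}$, a contradiction.

Let $t\ge20$, and put
\[
 b=t+1,\quad m=L+5,\quad U=(t-1)^4,\quad V=(t+2)^2t^4,\quad \omega=(t/b)^m .
\]
Then $V\omega/U=e^{-2\mu}$. By \eqref{eq:mu},
\begin{equation}\label{eq:close}
 m\ge1.99\,t\log t,\qquad |V\omega-U|\le53m^2t^{11-m}.
\end{equation}
For $0\le r<m$, define the integer polynomial
\[
 \Pi(X)=\sum_{i=0}^r\binom{r+i}i\binom{m-1-i}{r-i}X^i .
\]
Vandermonde's identity gives $\Pi(1)=\binom{m+r}r$. Put $P_r=\Pi(-t)$ and $Q_r=(-1)^r\Pi(b)$. Then
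\begin{equation}\label{eq:pade}
 b^mP_r-t^mQ_r=\frac{(m+r)!}{r!^2\,(m-r-1)!}\int_t^b(x-t)^r(b-x)^rx^{m-r-1}\,dx .
\end{equation}
To check this, write $\int_t^b=\int_0^b-\int_0^t$ and substitute $x=bs$ and $x=ts$, respectively. Expand the $r$th powers of $bs-t=s-t(1-s)$ and $b-ts=s+b(1-s)$, and evaluate the beta integrals.

By \eqref{eq:pade}, $P_r/Q_r-\omega$ has sign $(-1)^r$. So consecutive fractions $P_r/Q_r$ differ, and we can choose $r\in\{\lceil m/2\rceil-1,\lceil m/2\rceil\}$ with $VP_r\ne UQ_r$. Using $x\le b$ in \eqref{eq:pade}, and $\binom Nj2^j\le3^N$, we obtain
\begin{gather*}
 0<P_r-\omega Q_r\le\binom{m+r}{2r+1}b^{-r-1}\le3^m\Bigl(\frac3{4b}\Bigr)^{r+1}\le\Bigl(\frac{27}{4b}\Bigr)^{m/2},\\
 |Q_r|\le\binom{m+r}mb^r\le\Bigl(\frac32\Bigr)^m(3b)^r\le\sqrt{3b}\,\Bigl(\frac{27b}4\Bigr)^{m/2}.
\end{gather*}
Both $27/(4b)$ and $27b/(4t^2)$ are less than $1/e$. Therefore \eqref{eq:close} gives
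\[
 1\le|VP_r-UQ_r|\le V(P_r-\omega Q_r)+|Q_r|\,|V\omega-U|
 \le t^{14}m^2e^{-m/2}\le t^{18-0.99t}<1,
\]
a contradiction.
\end{proof}

From now on put $\eps=2900\cdot2^{-n}$. Then $\eps<0.00139$, $n\eps<0.03$ and $n^2\eps<1$.

\begin{proposition}\label{prop:best}
The parameter $t_n$ has $L\ge10$, and
\begin{equation}\label{eq:upper}
 g(T_{n,t_n})\le(1+\tfrac74\eps)\gamma_n\le\eps .
\end{equation}
Every other $T_{n,t}$ with $t\ge3$ and $L\ge4$ has a strictly larger gap.
\end{proposition}

\begin{proof}
If $L\le9$, then $t\ge5$, and \eqref{eq:FL} gives
\[
 F_n(t)/F_n(t-1)\ge(t-1)(1-1/t)^4>1.6 .
\]
Hence $t_n$ has $10\le L\le n-11$. Moreover,
\[
 \tfrac{45}{32}\,t_n^{-L/2}\le\gamma_n\le F_n(4)=2880\cdot2^{-n}.
\]
Thus $23L^2t_n^{-L}\le12(n-11)^2\eps^2\le\frac74\eps$, and Lemma~\ref{lem:comet} proves \eqref{eq:upper}. The same lemma shows that a comet with $4\le L\le9$ has gap at least $0.77\cdot1.6\gamma_n>1.2\gamma_n$. Among those with $L\ge10$, Lemma~\ref{lem:separation} singles out $t_n$.
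\end{proof}

\section{The spectral radius at girth five}\label{sec:girth}

A graph of girth at least five and diameter at most two is either a star or regular~\cite{Singleton}. In the second case, unless it is a star, it is a \emph{Moore graph}: it has degree $r\ge2$ and order $r^2+1$, and its other eigenvalues satisfy $\theta^2+\theta=r-1$. These eigenvalues are therefore at most $r-4/3$. The first assertion below is well known; see~\cite{FMS}.

\begin{lemma}\label{lem:girth}
Let $K$ have order $h$ and girth at least five, and put $\delta=h-1-\rho(K)^2$. Then $\delta\ge0$. If $K$ is neither a star nor a Moore graph, then $\delta\ge\min\{1/3,\,2/h\}$.
\end{lemma}

\begin{proof}
First let $K$ be connected, with radius $\rho$ and Perron vector $x$, scaled so that $\max x=x_u=1$. Call a pair of vertices \emph{far} if their distance is at least three. The row sum of $A_K^2$ at a vertex counts the other vertices within distance two of it. Summing the equations $A_K^2x=\rho^2x$, and then reading the equation at $u$ alone, gives
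\[
 \delta\sum_px_p=\sum_{\{a,c\}\text{ far}}(x_a+x_c),\qquad
 \delta=\sum_{\dist(u,c)=2}(1-x_c)+|\{c:\dist(u,c)\ge3\}| .
\]
Hence $\delta\ge0$. Applying this to components gives $\delta\ge1$ for disconnected $K$.

Suppose that $K$ is connected, has a far pair, and has $\delta<\min\{1/3,2/h\}$. Then every vertex is within distance two of $u$. We have $x\ge1-\delta>\delta$ at distance two from $u$, and $x\ge1/\rho\ge2/h>\delta$ at distance one. Each far pair contains a vertex at distance two from $u$, so it contributes at least $1$ to the first identity. As $\delta h<2$, there is exactly one far pair $\{a,c\}$.

For distinct nonadjacent $p,p'$, the neighbors of $p$ within distance two of $p'$ correspond bijectively to the $p$--$p'$ paths of length two or three. Their number is thus symmetric in $p$ and $p'$. This has four consequences:
\begin{itemize}
\item $a$ and $c$ have a common degree $d$;
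\item all their neighbors have degree $d+1$;
\item all remaining vertices have degree $d$;
\item nonadjacent vertices outside $\{a,c\}$ have equal degrees.
\end{itemize}
Counting from $a$ gives $h=d^2+d+2$, so there are $d^2-d$ remaining vertices. If $d\ge2$, such a vertex is nonadjacent to some neighbor of $a$, and their degrees differ. So $d=1$ and $K=P_4$. But then $\delta=(3-\sqrt5)/2>1/3$, a contradiction.
\end{proof}

\section{The two sides of a graph with small gap}\label{sec:side}

In this section $G$ is connected, has order $n\ge21$ and girth at least five, and satisfies $g\le\eps$. We keep the notation of Section~\ref{sec:two}.

\subsection{Factoring the lower bound}

Let $u$ maximize $\varphi$, let $v$ maximize $\psi$, and let $P=v_0v_1\cdots v_L$ be a shortest ordered path from $u$ to $v$. Put $k_\pm=|V_\pm\setminus P|$, and let $z$ count the vertices outside $P$ at which $y$ vanishes. Thus $n=L+1+k_++k_-+z$.

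For any $t>1$ with $Z(t)\ge R$, put $q=t^{-1/2}$ and
\[
 \alpha_+=\max_i\varphi(v_i)q^{-i},\qquad
 \alpha_-=\max_i\psi(v_{L-i})q^{-i},\qquad
 \Gamma_\pm=2(1-t^{-1})\,\alpha_\pm^2\,t^{\,k_\pm+1-n/2}.
\]
Since $P$ is ordered, the first maximum is attained earlier on $P$ than the second. Lemma~\ref{lem:two}, applied to these two vertices, gives
\begin{equation}\label{eq:factor}
 g\ge2(1-q^2)q^{L-1}\alpha_+\alpha_-=\sqrt{t^z\,\Gamma_+\Gamma_-}.
\end{equation}
The two sides play symmetric roles, so we treat the positive one and write $k,\alpha,\Gamma$. Since $\varphi\le\varphi(u)\le\alpha$ and $\varphi(v_i)\le\alpha q^i$,
\begin{equation}\label{eq:crude}
 \alpha^{-2}\le k+1+\frac1{t-1}.
\end{equation}
By \eqref{eq:sub}, $u$ has at least $\beta$ neighbors in $V_+$.

Call the side a \emph{broom} if every vertex of $V_+\setminus P$ is adjacent to $u$. In that case the girth forbids edges among these vertices and edges from them to $v_1$ or $v_2$. The minimality of $P$ forbids edges from them to any later $v_i$. So $V_+\cup P$ induces the path $P$ with $k$ leaves at $u$. For a broom with $k\ge2$ it follows that
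\begin{equation}\label{eq:broom}
 \beta\le\rho(V_+\cup P)\le Z(k-1).
\end{equation}
Indeed, the vector $x$ with value $(k-1)^{-i/2}$ at $v_i$ and $1/Z(k-1)$ at the leaves satisfies $A_{V_+\cup P}\,x\le Z(k-1)x$.

\begin{lemma}\label{lem:large}
We have $R>Z(2)$.
\end{lemma}

\begin{proof}
If $\beta\le2$, then $R\le2+\eps<Z(3/2)$. Taking $t=3/2$ in \eqref{eq:crude} gives $\Gamma_\pm\ge\frac13(3/2)^{-n/2}>\eps$, contrary to \eqref{eq:factor}. So $\beta>2$, and $u$ has at least two neighbors in $V_+\setminus P$. Now \eqref{eq:broom} excludes $k=2$, and hence $k_\pm\ge3$. If $R\le Z(2)$, taking $t=2$ gives $\Gamma_\pm\ge\frac{16}52^{-n/2}>\eps$, again a contradiction.
\end{proof}

From now on, define $t>2$ by $R=Z(t)$, so that $R^2=t+2+1/t$. Put
\[
 \eta=\frac1{t+4},\qquad M=\frac{2t^2}{t^2-1},\qquad Q=M\alpha^2t^{\,k-t-1}.
\]
Then $\zeta=\eta\log t$ and $\Gamma=Q\,F_n(t)$.

Lemma~\ref{lem:girth}, applied to the smaller of $V_\pm$, gives $R\le\sqrt{n/2-1}+\eps$. Hence $t<n$ and $20R(R^2+2)\eps<1$, the worst case being $n=21$. Consequently
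\begin{equation}\label{eq:error}
 Rg\le R\eps\le\eta/20,\qquad\text{and}\qquad \eps\le\zeta/45\quad\text{if }t\ge11/4 .
\end{equation}
Since $\alpha_\pm\ge n^{-1/2}$, inequality \eqref{eq:factor} also gives
\begin{equation}\label{eq:tail}
 \alpha q^{L-1}\le g\sqrt n,\qquad q^{L-1}\le ng<1/n<q^2 .
\end{equation}
In particular $L\ge4$.

\subsection{Brooms}

\begin{lemma}\label{lem:brooms}
Let $t\ge11/4$. If the side is a broom, then $Q\ge e^{-\zeta/4}$ and $\Gamma\ge e^{-\zeta/4}\gamma_n$. If both sides are brooms and $z=0$, then $G=T_{n,i}$ for some $i\ge3$, with hubs at distance $L\ge4$.
\end{lemma}

\begin{proof}
Put $i=k-1$ and $w=i-t$. By \eqref{eq:broom}, $Z(i)\ge R-g>Z(2)$, so $i\ge3$. If $w<0$, then $\frac89|w|\le R^2-Z(i)^2\le2Rg$. Thus $w\ge-\eta/8$ in all cases.

By \eqref{eq:sub}, each leaf has $\varphi\le\alpha/\beta$. Since $M=1+(t+1)/R^2+1/(t-1)$,
\[
 \alpha^{-2}\le1+\frac k{\beta^2}+\frac1{t-1}\le\frac{R^2}{\beta^2}\Bigl(M+\frac w{R^2}\Bigr).
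\]
Here $R^2/\beta^2\le e^{\eps}$ and $R^2M\ge10$. Therefore
\[
 \log Q\ge-\eps+w\log t-\tfrac1{10}\max\{w,0\}.
\]
As $\log t>1$, we get $\log Q-0.8|w|\ge-\eps$ for $w\ge0$. For $w<0$ we get
\[
 \log Q-0.8|w|\ge-\zeta/45-1.8\zeta/8\ge-\zeta/4 .
\]
Since $\dist(t,\mathbb Z)\le|w|$, Lemma~\ref{lem:round}(b) proves the first assertion.

Suppose both sides are brooms and $z=0$. An edge between $V_+\setminus P$ and $V_-\setminus P$ would give an ordered $u$--$v$ path with three edges, whereas $L\ge4$. So $G$ is $P$ with $k_+$ and $k_-$ leaves at its ends. Each hub has degree $k_\pm+1\le R^2$. Both integers $k_\pm-1$ therefore lie in $[t-\eta/8,\,t+1/t]$, and they are equal.
\end{proof}

\subsection{Truncating the path}

\begin{lemma}\label{lem:truncate}
Let $0\le j\le L-2$ and $a=\alpha q^j$, and suppose $a^2\le1/M$. Let
\[
 K=(V_+\setminus P)\cup\{v_0,\dots,v_j\},
\]
let $\varphi_K$ equal $\varphi$ on $K$ and zero elsewhere, and put $N=\|\varphi_K\|^2$. Then $N\ge1-a^2/(t-1)\ge5/8$. If $R\varphi(v_{j+1})\le b+aq^2$, then
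\[
 \frac{\varphi_K\T A\varphi_K}N\ge R-\frac{b^2+a^2q^2}{RN}-2.05g .
\]
The choice $b=a$ is always admissible.
\end{lemma}

\begin{proof}
The bounds on $N$ and the last assertion follow from $\varphi(v_{j+i})\le aq^i$. Define
\[
 \vartheta(v_{j+1})=(b+aq^2)/R,\qquad \vartheta(v_{j+i})=aq^i\quad(2\le i\le L-j),
\]
and $\vartheta=0$ elsewhere. Then $\varphi\le\varphi_K+\vartheta$.

Put $X=\varphi_K\T(RI-A)\varphi_K$ and $Y=\vartheta\T(RI-A)\vartheta$. By \eqref{eq:sub}, $X\le gN+\varphi_K\T A\vartheta$. Evaluating the positive semidefinite form $RI-A$ at $\varphi_K+\vartheta$ gives $2\varphi_K\T A\vartheta\le X+Y$. Hence $X\le2gN+Y$. Since $P$ is induced and $R=q+q^{-1}$, direct calculation gives
\[
 Y=\frac{b^2+a^2q^2}R+\alpha^2q^{2L+1}.
\]
By \eqref{eq:tail}, the last term is at most $ng^2\le0.03g\le0.05gN$.
\end{proof}

\begin{proposition}\label{prop:side}
If $t\le11/4$, then $\Gamma\ge1.02\gamma_n$. If $t\ge11/4$ and the side is not a broom, then $\Gamma\ge e^{\zeta/3}\gamma_n$.
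\end{proposition}

\begin{proof}
By Lemma~\ref{lem:round}(b), the second conclusion holds whenever
\begin{equation}\label{eq:goal}
 \log Q\ge1.29\zeta .
\end{equation}
In particular, $Q\ge t^{1/4}$ is enough.

\smallskip
\emph{Step 1: small amplitude.}
Suppose $\alpha^2\le1/(tM)$. Then \eqref{eq:crude} gives $k+1\ge2t+1/(t+1)$. It also gives
\begin{equation}\label{eq:crudeQ}
 Q\ge\frac{Mt^{\,k-t-1}}{k+1+1/(t-1)},
\end{equation}
and the right side increases with real $k\ge1$. Hence
\begin{equation}\label{eq:step1}
 Q\ge t^{\,t-3+1/(t+1)} .
\end{equation}
For $t\ge3$ this is at least $t^{1/4}$. For $t\le3$, Lemma~\ref{lem:round}(a) gives $\Gamma\ge1.1\gamma_n$, which implies both conclusions.

\smallskip
\emph{Step 2: the basic inequality.}
Now suppose $\alpha^2>1/(tM)$. Choose $j\ge0$ so that $a=\alpha q^j$ satisfies $1/(tM)<a^2\le1/M$. By \eqref{eq:tail}, $j\le L-2$. Take $K$ from Lemma~\ref{lem:truncate}, and put
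\[
 h=|K|=k+j+1,\qquad w=h-t-2,\qquad \delta=h-1-\rho(K)^2 .
\]
Then $Q=Ma^2t^w>t^{w-1}$. Define $\xi$ by $1/a^2=1/\xi+1/(t-1)$. Then $a^2/N\le\xi$ and
\[
 \frac{t+1}D<\xi\le\frac{t+1}{2t+1}\le\frac35,\qquad D=2t^2+2t+1 .
\]
Lemma~\ref{lem:truncate} with $b=a$ gives $\rho(K)\ge R-q\xi-2.05g$. Squaring and using \eqref{eq:error}, we find
\begin{equation}\label{eq:w}
 w\ge\delta+(1+1/t)(1-2\xi)+\xi^2/t-0.205\eta .
\end{equation}
Therefore $\log Q\ge B(\xi)+\delta\log t-0.205\zeta$, where
\[
 B(\xi)=\log\frac M{1/\xi+1/(t-1)}+\Bigl(\bigl(1+\tfrac1t\bigr)(1-2\xi)+\frac{\xi^2}t\Bigr)\log t .
\]
The function $B$ is concave on $(0,3/5]$, since $B''\le-25/9+1+2/e<0$. Its values at the two ends of the range of $\xi$ are
\[
 -\frac{2D+t}{D^2}\log t\qquad\text{and}\qquad-\frac{t+1}{(2t+1)^2}\log t .
\]
Both fractions are at most $1/(4t-2)$; see Appendix~\ref{app}. Thus
\begin{equation}\label{eq:basic}
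 \log Q\ge\Bigl(\delta-\frac1{4t-2}\Bigr)\log t-0.205\zeta .
\end{equation}
If $t\le11/4$, then $\zeta<0.15$, and the right side exceeds $-0.117-0.031$. Lemma~\ref{lem:round}(a) gives $\Gamma\ge1.19e^{-0.148}\gamma_n>1.02\gamma_n$. This proves the first conclusion.

\smallskip
\emph{Step 3: the generic case.}
Let $t\ge11/4$, and suppose the side is not a broom. If $w\ge5/4$, then $Q\ge t^{1/4}$. So assume $h<t+13/4$.

The vertex $u$ has at least three neighbors in $V_+$, hence at least two in $K$. If $K$ were a star, $u$ would be its center and the side would be a broom. So $K$ is not a star. If it is not a Moore graph either, Lemma~\ref{lem:girth} gives $\delta\ge2/(t+13/4)$. Moreover,
\[
 \frac2{t+13/4}-\frac1{4t-2}\ge\frac3{2(t+4)},
\]
because this is equivalent to $(4t-11)(t+7)\ge0$. Now \eqref{eq:basic} implies \eqref{eq:goal}.

\smallskip
\emph{Step 4: Moore graphs.}
It remains to treat a Moore graph $K$ of degree $r$. Compress $RI-A$ to the constant vector on $K$ and the vertex $v_{j+1}$. Semidefiniteness gives $R(R-r)\ge1/h>\eta>Rg$, so $\beta>r$. Hence $u$ has a neighbor in $V_+\setminus K$, which forces $j=0$. Since $K$ has diameter two, $u$ is the only neighbor of $v_1$ in $K$. Thus $\beta\varphi(v_1)\le\varphi(u)+aq^2$, and Lemma~\ref{lem:truncate} applies with $b=(1+g)\varphi(u)$.

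Let $x$ be the norm of the component of $\varphi_K/\sqrt N$ orthogonal to the constants on $K$. Then
\[
 \frac{\varphi_K\T A\varphi_K}N\le r-\frac43x^2,\qquad
 \frac{\varphi(u)^2}N\le(h^{-1/2}+x)^2\le\frac3{2h}+3x^2 .
\]
Also $b^2/N\le\varphi(u)^2/N+3g$. Insert these bounds in Lemma~\ref{lem:truncate}. As $R\ge9/4$, the terms in $x^2$ may be dropped, and
\[
 R^2-r^2\le2R(R-r)\le\frac3h+\frac{2\xi}t+7Rg .
\]
Consequently
\[
 w=r^2-t-1\ge1-\frac3h-\frac1{t(2t+1)}-0.35\eta>0.89-\frac3h .
\]
For $r=2$ this says $3-t>0.29$, contrary to $t\ge11/4$. So $r\ge3$, and then $w>1/2$ and $t>6$.

Put
\[
 \kappa(t)=\frac{Mt}{t+3+1/(t-1)}=\frac{2t^3}{t^3+3t^2-2}.
\]
If $w\ge1$, then \eqref{eq:crudeQ} gives $Q\ge\kappa(t)>4/3$, which implies \eqref{eq:goal}.

If $w<1$, then $t>r^2-2\ge7$ and $\xi\ge\varphi(u)^2/N\ge1/h>1/(t+3)$. For $\xi\ge1/4$, the bound $w>1/2$ gives $Q\ge2\sqrt7/(4+1/6)>1.26$. For $\xi\le1/4$ we use the concavity of $B$, together with $B(1/4)>\log1.26$ and
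\[
 B\Bigl(\frac1{t+3}\Bigr)\ge\log\kappa(t)-\frac{(t-1)\log t}{t(t+3)}>0.173
\]
(Appendix~\ref{app}). In both cases $\log Q\ge0.173-0.205\zeta$. By Lemma~\ref{lem:round}(b) and $\zeta<0.18$,
\[
 \log(\Gamma/\gamma_n)\ge0.1-0.205\zeta\ge\zeta/3 .\qedhere
\]
\end{proof}

\section{Uniqueness, stability and sharpness}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a minimizer. By \eqref{eq:upper}, $g\le(1+\frac74\eps)\gamma_n\le\eps$, so Section~\ref{sec:side} applies. Let $t$ be defined by $R=Z(t)$, as there. Since $g<1.02\gamma_n$, inequality \eqref{eq:factor} and Proposition~\ref{prop:side} force $t>11/4$. Then \eqref{eq:error} gives
\[
 t^z\,\Gamma_+\Gamma_-\le g^2\le e^{7\eps/2}\gamma_n^2<e^{\zeta/12}\gamma_n^2 .
\]
If some side were not a broom, Lemma~\ref{lem:brooms} and Proposition~\ref{prop:side} would give
\[
 \Gamma_+\Gamma_-\ge e^{\zeta/3-\zeta/4}\gamma_n^2=e^{\zeta/12}\gamma_n^2 .
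\]
So both sides are brooms. Then $t^z<e^{7\zeta/12}<2$, so $z=0$. By Lemma~\ref{lem:brooms}, $G=T_{n,i}$ with $i\ge3$ and $L\ge4$. Proposition~\ref{prop:best} gives $i=t_n$, and Lemma~\ref{lem:comet} gives the estimate for $g_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Since $F_{n-1}(t)=\sqrt t\,F_n(t)$, the ratio $\gamma_{n-1}/\gamma_n$ lies between $\sqrt{t_{n-1}}$ and $\sqrt{t_n}$. Also $g_n\sim\gamma_n$. It therefore suffices to prove $g_n'\sim\gamma_{n-1}$.

For the lower bound, let $G$ be a tree with $g\le2\gamma_{n-1}$ that is not a balanced double comet. The sequence $\gamma_{n-1}$ decays faster than any exponential. So Section~\ref{sec:side} applies for large $n$, and \eqref{eq:tail} shows that $t\to\infty$ uniformly in $G$. A broom side has $Q\ge1-o(1)$ by Lemma~\ref{lem:brooms}.

Any other side has $Q\ge(1-o(1))t$. In Step~1 of Proposition~\ref{prop:side}, this follows from \eqref{eq:step1}. Otherwise $K$ is a forest that is not a star, and $h>t$ by \eqref{eq:w}. If $K$ is disconnected, then $\delta\ge1$. If it is connected, we use Hofmeister's bound~\cite{Hofmeister} for trees other than stars:
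\[
 \rho(K)^2\le\tfrac12\bigl(h-1+\sqrt{h^2-6h+13}\bigr)=h-2+O(1/h).
\]
Thus $\delta\ge1-O(1/t)$, and \eqref{eq:basic} gives the claim.

By Lemma~\ref{lem:brooms}, either $z\ge1$ or some side is not a broom. Hence \eqref{eq:factor} and Lemma~\ref{lem:round}(b) give
\[
 g\ge(1-o(1))\sqrt t\,F_n(t)=(1-o(1))F_{n-1}(t)\ge(1-o(1))\gamma_{n-1}.
\]

For the upper bound, take $T_{n-1,t}$ with $t=t_{n-1}$ and hub distance $L$. Attach a leaf to a middle vertex $c$ of its path. The new tree is not a double comet, and $\lambda_2$ has not decreased. Let $x$ be its unit Perron vector and $R=q+q^{-1}$ its radius, where $q\le t^{-1/2}$. By the maximum principle on each half of the path, both path neighbors of $c$ have entry at most $qx_c+q^{(L-3)/2}$. The equation at $c$ then gives $x_c=O(q^{(L-1)/2})$. Restricting $x$ to $T_{n-1,t}$ shows that $\lambda_1$ has increased by at most $2x_c^2/R=O(t^{-L/2})$. By \eqref{eq:FL}, this is $o(\gamma_{n-1})$.
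\end{proof}

\begin{proposition}\label{prop:sharp}
There are connected bipartite graphs of order $n$ with gap $o(g_n)$, and connected graphs of order $n$ without quadrilaterals with gap $o(g_n)$.
\end{proposition}

\begin{proof}
Let $t=t_n$ and $L=n-2t-3$. Join corresponding vertices of two copies of a graph $H$ of order $t+2$ by a path with $L$ edges. For $H$ take either $K_{2,t}$, or $K_{1,t+1}$ with a maximum matching added on its leaves. In both cases $\rho(H)^2\ge t+\sqrt t$. So the resulting graph has radius $R=Z(s)$ with $s\ge t+\sqrt t-3$.

Its unit Perron vector $x$ is symmetric, and its entry at the $i$th path vertex is at most $s^{-i/2}+s^{-(L-i)/2}$. Let $f$ equal $x$ on one half of the graph, $-x$ on the other, and zero at the middle vertex if there is one. Then
\[
 f\perp x,\qquad \|f\|=1-o(1),\qquad f\T(RI-A)f=O(s^{(1-L)/2}).
\]
So the gap is $O(s^{(1-L)/2})$. This is $o(g_n)$, since $g_n\sim t^{(1-L)/2}$ and $L/\sqrt t\to\infty$.
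\end{proof}

\section{Remaining questions}

We expect the minimizers of girth at least five to be trees for $n\le20$ as well. Our error terms are too large to prove this, and the search in~\cite{JKS} covers only trees.

It would also be interesting to find the analogue of Theorem~\ref{thm:stability} at girth five. By \eqref{eq:basic}, this is tied to how closely a large graph of girth five can approach $\rho^2=h-1$, and hence to the existence of graphs near the Moore bound.

\appendix
\section{Numerical values}\label{app}

The thresholds used in Lemma~\ref{lem:separation}, rounded to three decimals, are
\[
\begin{array}{c|cccccc}
t&2&3&4&5&6&7\\
\tau_t&15.676&20.827&27.216&34.242&41.710&49.527\\ \hline
t&8&9&10&11&12&13\\
\tau_t&57.634&65.990&74.565&83.338&92.289&101.404\\ \hline
t&14&15&16&17&18&19\\
\tau_t&110.670&120.075&129.611&139.270&149.044&158.927
\end{array}
\]

For Lemma~\ref{lem:round}(a), we have $F_{21}(4)=45/2^{15}<0.001374$ and $F_{21}(11/4)>0.001644$. On $[2,3]$, the logarithm of
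\[
 t^{t-11/4}F_{21}(t)=(t-1)^2(t+1)t^{2t-57/4}
\]
has second derivative at least $-2-\frac19+\frac23+\frac{57}{36}>0$. At $t=2.6$ the function exceeds $0.00161$, and its logarithmic derivative lies in $(-0.05,0)$. It therefore exceeds $0.00161e^{-0.02}>1.1F_{21}(4)$ throughout $[2,3]$.

In Step~2 of Proposition~\ref{prop:side}, for $t\ge2$ we have $(t+1)(4t-2)\le(2t+1)^2$ and
\[
 D^2-(2D+t)(4t-2)=4t^4-8t^3-4t^2+6t+5\ge1 .
\]
The last polynomial equals $1$ at $t=2$ and increases afterwards. The tangent to the logarithm at $2.14$ gives $\log t\le t/2.14-0.239\le0.117(4t-2)$.

In Step~4, $\kappa(t)$ increases for $t\ge7$. The function $(t-1)\log t/(t(t+3))$ decreases there, because $1/(t-1)+1/\log t<0.7\le t/(t+3)$. Finally, the value at $t=7$ is
\[
 \log\frac{343}{244}-\frac3{35}\log7=0.1737\ldots
\]

\end{document}
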